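\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ut}{\tilde u}
\newcommand{\yt}{\tilde y}

\begin{document}
\title{Asymptotically exact Kalman filter inference for nonlinear stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Many processes in space and time have nonlinear dynamics. The likelihood of noisy observations is then an integral over an infinite dimensional, non-Gaussian path. We show that for large data sets the extended Kalman filter computes this integral. The model is a stochastic advection-diffusion equation on the $d$-dimensional torus with nonlinear transport and reaction terms of fixed strength. Its innovations have a Mat\'ern spectrum of order $|k|^{-2\alpha}$, and it is observed at scattered points with a nugget effect. If $\alpha>d-1$, the total variation distance between the true density of the data and the one produced by the filter tends to zero, uniformly in the parameters. If only the reaction term is nonlinear, the threshold drops to $d-2$. The same Gaussian computations yield the posterior of the parameters, under any prior, and the posterior of the whole trajectory. The result covers the two-dimensional stochastic Navier--Stokes equations with Whittle innovations. In the plane the threshold for transport is sharp: for every $0<\alpha<1$ we give a quadratic equation for which the two densities become mutually singular.

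\section{Introduction}

Nonlinear dynamics are common in the sciences that produce large space-time data sets. Winds and currents transport themselves, chemical species react, and populations stop growing when they become dense. A statistical model for such data should contain these mechanisms, and it should have a likelihood that can be evaluated.

For linear dynamics, both requirements are met by models defined through a stochastic partial differential equation (SPDE). This approach goes back to \citet{Wh54} and was made a general tool by \citet{Li11}. \citet{Si15} use an advection-diffusion SPDE and obtain the likelihood and the posterior from a Kalman filter in the spectral space. They name the passage to nonlinear equations as a limitation of the approach. The solution is then no longer Gaussian, and it has to be integrated out. Particle filters do this consistently, but in general at a cost that is exponential in the dimension \citep[see][]{Re15}.

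In practice, one therefore linearizes. The oldest method of this kind is the extended Kalman filter \citep{Ja70}, which linearizes about the current estimate of the state. \citet{An24} and \citet{Bl26} fit nonlinear SPDEs by repeated linearization about a smoothed estimate. All these methods report a Gaussian likelihood and Gaussian uncertainties for a model that is not Gaussian. The question is whether these can be trusted.

The existing theory answers this question in other regimes. \citet{Pi91} proves efficiency of the extended Kalman filter for small noise in a fixed, finite dimension. \citet{Ca24} and \citet{Cv24} compare ensemble Kalman filters with the true filter when the latter is nearly Gaussian or the model is nearly linear, and \citet{De26} give perturbation bounds for a linearized Kalman filter. For the Navier--Stokes equations, \citet{Bm13} show that a simple filter tracks the signal. Closest to our topic, \citet{Ko25} prove a Bernstein--von Mises theorem for the two-dimensional Navier--Stokes equations. There the dynamics are deterministic and only the initial state is unknown. With stochastic innovations, new uncertainty enters at all times and on all scales, and the number of unknowns that the data resolve grows like a power of the sample size. For linear equations, information bounds in this situation are given by \citet{Pa25}. We know of no result that identifies the likelihood of a nonlinear SPDE of this type from noisy point observations.

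This article gives such a result. We keep the equation fixed and let the observations become dense. Theorem~\ref{main} states that the likelihood of the extended Kalman filter is then exact up to a vanishing error in total variation. In particular, the error of the log-likelihood, which is a sum over all observations, tends to zero without any normalization. For $n$ observations in the plane, Whittle innovations and a nonlinearity with bounded derivatives, the total variation error is at most $n^{-1/8}$ up to logarithms, and $n^{-1/4}$ if only the reaction is nonlinear. The theorem also covers the joint law of the data and the hidden path, and so gives posteriors and calibrated prediction intervals. Theorem~\ref{fail} shows that its smoothness condition cannot be lowered in the plane.

The proof combines two known ideas. Models whose coefficients depend on past observations are conditionally Gaussian \citep{Ls01}, and such models have been used as surrogates for nonlinear systems \citep{Ch22}. The extended Kalman filter is the exact filter of one of them. To compare this surrogate with the true model, we shift the low frequencies of the noise until a stopping time, as in the generalized couplings of the ergodic theory of SPDEs \citep{Ha02,Gl17,Bu20}. Such a shift alone is not enough, because the linearization error is too rough. The new step is to split this error in the spectral space, and to hide its low frequencies in the innovations and its high frequencies in the nugget effect. No stability theory for the true nonlinear filter is needed.

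The article proceeds as follows. Section~\ref{model} introduces the model and the designs. In Section~\ref{ekf}, we construct the conditionally Gaussian model and bound its filter error. Section~\ref{split} compares it with the true model. In Section~\ref{inference}, we state and prove the main theorem and its consequences for inference. Section~\ref{rough} shows that the method fails below the threshold.

\section{A Nonlinear Space-Time Model: The Semilinear Advection-Diffusion SPDE}\label{model}

Let $u(t,x)\in\R^q$, with $t\in[0,1]$ and $x$ in the torus $\R^d/\mathbb Z^d$, solve
\begin{equation}\label{spde}
du=\bigl\{Au+\Pi\bigl(f(t,x,u)+\nabla\cdot g(t,x,u)\bigr)\bigr\}\,dt+\Pi Q^{1/2}dW .
\end{equation}
Here $W$ is a cylindrical Wiener process, and
\[
A=\nabla\cdot\Sigma\nabla-\zeta,\qquad Q=\sigma^2(\rho_0^{-2}-\nabla\cdot\nabla)^{-\alpha}
\]
act on each component, with $\Sigma$ positive definite and $\zeta,\sigma,\rho_0>0$. We assume that $\alpha\ge0$ and that
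\[
\beta=\alpha+1-d/2>0,
\]
so that the solution is continuous. The operator $\Pi$ is a Fourier multiplier that maps real fields to real fields. Its matrix symbol satisfies $\Pi(0)=I$ and $|\partial^\gamma\Pi(k)|\le C_\gamma|k|^{-|\gamma|}$ for $k\neq0$ and all multi-indices $\gamma$. Usually $\Pi$ is the identity.

The function $f$ describes reaction and $g$ describes transport. The choice $d=2$, $\alpha=2$, $f=0$, $g=-\mu u$ gives the model of \citet{Si15} with Whittle innovations. A flux $g$ that is quadratic in $u$ gives Burgers' equation. With $g=-u\otimes u$ and $\Pi$ the projection on divergence-free fields, we obtain the Navier--Stokes equations. The damping can be cancelled by a linear term in $f$.

We write $G=(f,g)$, and $G'$, $G''$ for its derivatives in the state variable. We assume that $G$ is measurable in $(t,x)$, twice continuously differentiable in the state and bounded at the zero state, and that
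\begin{equation}\label{lip}
|G'|\le L,\qquad |G''|\le L
\end{equation}
for some $L\ge1$. Polynomial nonlinearities are treated in Section~\ref{poly}. No smoothness in $(t,x)$ is required, so the drift and the damping may be non-stationary.

Let $\xi$ be the centered Gaussian solution of $d\xi=A\xi\,dt+\Pi Q^{1/2}dW$. For a pair of fields $\phi=(\phi_f,\phi_g)$, put
\[
\D\phi(t)=\int_0^te^{(t-r)A}\Pi\bigl(\phi_f+\nabla\cdot\phi_g\bigr)(r)\,dr .
\]
By a solution of \eqref{spde} we mean the continuous solution of
\begin{equation}\label{mild}
u(t)=e^{tA}u_0+\xi(t)+\D[G(u)](t),
\end{equation}
where $u_0$ is a given continuous function.

\subsection{Observations and Designs}

The data are
\begin{equation}\label{obs}
y_i=u(t_i,x_i)+\tau\nu_i,\qquad i=1,\dots,N,
\end{equation}
with $0<t_1\le\dots\le t_N\le1$ and independent standard Gaussian vectors $\nu_i$. The amount of information is measured by $n=N/\tau^2$, which is proportional to $N$ if $\tau$ is fixed. We assume $N\le n^{C_0}$. Three scales will be used:
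\[
h=n^{-1/(2\alpha+4)},\qquad \delta=\max(h^\beta,n^{-1/4}),\qquad \Delta=\min(h^2,\delta^2).
\]
Roughly speaking, $h$ is the smallest length that the data resolve, $\delta$ is the size of the filter error, and $\Delta$ is the time in which the field changes by $\delta$.

A box is the product $I\times B$ of a half-open time interval and a half-open cube. We call it \emph{filled} if it contains between $c_0N|I||B|$ and $N|I||B|/c_0$ design points, where $c_0>0$ is fixed. We consider two settings.
\begin{itemize}
\item[(D1)] The initial state is known, $\xi(0)=0$. Every box with duration at least $\Delta\log n$ and side at least $h\log n$ is filled.
\item[(D2)] The initial state is unknown, and $\xi(0)$ has the stationary distribution of the linear equation. Every box with volume at least $(\log n)^2/n$ is filled.
\end{itemize}
For Whittle innovations in the plane, a regular grid satisfies (D1) if it has at least $n^{1/2}$ times and $n^{1/4}$ sites. For fixed $\tau$, independent points from a density that is bounded above and below satisfy (D2) with probability tending to one, by Bernstein's inequality and a union bound. We always condition on the design.

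Concerning notation, positive constants $c,C,c_i,C_i$ depend only on $d,q,\alpha,c_0,C_0$, the bounds on $\Pi$, and a compact set containing $(\Sigma,\zeta,\sigma,\rho_0)$. They do not depend on $n$, $L$, $G$ or $u_0$. We write $a\lesssim b$ for $a\le Cb$ and $a\lessapprox b$ for $a\le(\log n)^Cb$, and we take $n$ sufficiently large. The norm $\|\cdot\|_\infty$ is the supremum over $x$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Total variation distance, $\TV$, is the largest difference in the probability of an event. Finally, $\dd=|t-t'|^{1/2}+|x-x'|$.

\subsection{Bounds for the Linear Equation}

Wavenumbers $k$ range over $2\pi\mathbb Z^d$. Fix a smooth even function $\chi$ that equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Let $S_j$ be the multiplier with symbol $\chi(2^{-j}k)$, and put $K_0=S_0$ and $K_j=S_j-S_{j-1}$. The kernel of $K_j$ has $L^1$ norm $O(1)$ and squared $L^2$ norm $O(2^{jd})$. We write $S=S_{j_0}$ with $j_0=\lfloor\log_2(1/h)\rfloor$, and
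\[
|\phi|_h=h\|\phi_f\|_\infty+\|\phi_g\|_\infty .
\]

\begin{proposition}\label{linear}
\textup{(i)} If $\phi$ is a random field with $\sup_x\|\phi(r,x)\|_p\le a(r)$, then
\begin{align*}
\|\D\phi(t,x)\|_p&\lesssim\int_0^t(t-r)^{-1/2}a(r)\,dr,\\
\|\D\phi(t,x)-\D\phi(t',x')\|_p&\lesssim\dd^{1/2}\sup_{s\le1}\int_0^s(s-r)^{-3/4}a(r)\,dr .
\end{align*}
\textup{(ii)} With $k_h(t)=Ct^{-1/2}e^{-ct/h^2}$, we have
\[
\|(1-S)\D\phi(t)\|_\infty\le\int_0^tk_h(t-r)|\phi(r)|_h\,dr,\qquad
\|Q^{-1/2}S(\phi_f+\nabla\cdot\phi_g)\|_{L^2}\lesssim\sqrt n\,h\,|\phi|_h .
\]
\textup{(iii)} The Fourier coefficients of $\xi$ at different wavenumbers are uncorrelated. With $a_k=1+|k|^2$,
\[
\E|\xi_k(t)|^2\lesssim a_k^{-\alpha-1},\qquad \E|\xi_k(t)-\xi_k(t')|^2\lesssim a_k^{-\alpha}\min(|t-t'|,a_k^{-1}).
\]
\end{proposition}

Summing (iii) over $k$ shows that $\xi$ has increments of size $O(\dd^{\,c})$ in $L^2$, and that
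\begin{equation}\label{timeinc}
\|\xi(t,x)-\xi(t',x)\|_2\lessapprox\delta\qquad\text{if }|t-t'|\le\Delta\log n .
\end{equation}
Part (i), together with Gronwall's inequality for weakly singular kernels, gives existence and uniqueness for \eqref{mild} and for the similar equations below.

\begin{proof}
For $j\ge1$, substitute $k=2^jk'$ in the symbol of $K_je^{tA}\Pi$. The result is supported in a fixed annulus, and each of its derivatives is $O(e^{-ct4^j})$. Hence its kernel on $\R^d$, and therefore also on the torus, has $L^1$ norm $O(e^{-ct4^j})$. For $j=0$, only $k=0$ is present and the same bound holds. A derivative in space costs a factor $2^j$, and a derivative in time costs a factor $4^j$. Part (i) now follows from Minkowski's inequality and
\[
\sum_j2^je^{-ct4^j}\lesssim t^{-1/2},\qquad \sum_j2^j\min(1,2^j\dd)\,e^{-ct4^j}\lesssim\dd^{1/2}t^{-3/4}.
\]
In the time increment, the integral over $[t',t]$ is bounded using $(t-r)^{-1/2}\le\dd^{1/2}(t-r)^{-3/4}$.

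For (ii), we sum over $j>j_0$ only. This gives the factor $e^{-ct/h^2}$, and for these $j$ we have $1\le h2^j$, which accounts for the weight of $\phi_f$. The second bound follows from Parseval's identity and $h^{-\alpha-1}=\sqrt n\,h$. Part (iii) holds because the $\xi_k$ are Ornstein--Uhlenbeck processes with rates of order $a_k$ and innovation variances $O(a_k^{-\alpha})$.
\end{proof}

\section{The Extended Kalman Filter as an Exact Filter}\label{ekf}

The filter propagates a mean $m(t,x)$ and a covariance function $P(t;x,x')$.

\medskip\noindent\textbf{Algorithm 1} (Extended Kalman filter). Start with $m(0)=u_0$ and $P(0)=\mathrm{Cov}\,\xi(0)$. With $t_0=0$, do the following for $i=1,\dots,N$.
\begin{enumerate}
\item From $t_{i-1}$ to $t_i$, let $m$ solve \eqref{spde} without the noise. Let $P$ evolve as the covariance of \eqref{spde} linearized about $m$.
\item Put $\Omega_i=P(x_i,x_i)+\tau^2I$, and let $\tilde p_i$ be the $N(m(x_i),\Omega_i)$ density at $y_i$.
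\item Add $P(\cdot,x_i)\Omega_i^{-1}(y_i-m(x_i))$ to $m$, and subtract $P(\cdot,x_i)\Omega_i^{-1}P(x_i,\cdot)$ from $P$.
\end{enumerate}
Continue as in the first step up to $t_{N+1}=1$, and return the likelihood $\tilde p(y)=\prod_i\tilde p_i$.

\medskip
We take $m$ and $P$ to be right-continuous in time. The true density of the data is denoted by $p$.

\subsection{A Conditionally Gaussian Model}

The \emph{linearized model} is
\begin{equation}\label{lin}
\ut=e^{tA}u_0+\xi+\D\bigl[G(m)+G'(m)(\ut-m)\bigr],\qquad \yt_i=\ut(t_i,x_i)+\tau\nu_i,
\end{equation}
where $m$ is computed by Algorithm 1 from the model's own data $\yt$. It is solved successively from one observation time to the next, and it is not Gaussian. If instead $m$ is computed from a fixed vector $y$, then \eqref{lin} is a linear Gaussian model with deterministic coefficients. We call this the model \emph{frozen at $y$}.

\begin{proposition}\label{condgauss}
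In the linearized model, $\yt$ has the density $\tilde p$. Given that the first $i$ observations equal $y_1,\dots,y_i$, the path $\ut$ on $[0,t_{i+1}]$ has the same conditional law as in the model frozen at $y$. This law is Gaussian. In particular, given the data up to time $t$, the field $\ut(t)$ is Gaussian with mean $m(t)$ and covariance $P(t)$.
\end{proposition}

For $i=N$, this conditional law is the one computed by the extended Kalman smoother. It can be sampled by a backward pass after Algorithm 1.

\begin{proof}
The Kalman filter of the frozen model, applied to $y$, returns $m$ and $P$. Indeed, its updates are those of Algorithm 1, and between observation times $m$ solves its mean equation, since $G'(m)(\ut-m)$ vanishes at $\ut=m$.

We now use induction on $i$. Up to time $t_1$, the two models coincide. Suppose that the claim holds for $i-1$. In both models, the $i$th observation is the value at $(t_i,x_i)$ plus independent noise. It therefore has the conditional density $\tilde p_i$ in both, and Bayes' formula gives the same conditional law for the path on $[0,t_i]$. Given $y_1,\dots,y_i$, both paths are continued to $t_{i+1}$ by the same linear equation, driven by increments of $W$ that are independent of the past.
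\end{proof}

\subsection{Accuracy of the Filter}

The coefficient $G'(m)$ jumps at every observation, and we know only that it is bounded. The next result shows that this suffices. Put
\[
\delta_t=\delta\,(t+1/n)^{-1/4},
\]
and fix $c_1>0$ such that $n^{c_1}\le\min(h^{-1/4},\delta^{-1/2})$.

\begin{proposition}\label{accuracy}
Assume $\alpha>d-2$, $L\le n^{c_1}$, and \textup{(D1)} or \textup{(D2)}. In the linearized model, with probability at least $1-1/n$,
\[
\|\ut(t)-m(t)\|_\infty<(\log n)^{C_1}\min(1,\delta_t)\qquad\text{for all }t\in[0,1].
\]
\end{proposition}

The idea is that the lower order terms act on the filter error only through a field that is small and H\"older continuous. Apart from this field, we have to predict the linear process $\xi$, which we do one frequency band at a time.

\begin{proof}
Fix $y$. In the first three steps, we work in the model frozen at $y$. Its centered state is $X=\xi+\D[G'(m)X]$. Let $\hat X(t)$ be the conditional mean of $X(t)$ given the observations up to time $t$, and put
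\[
e=X-\hat X,\qquad \Gamma=\sup_{t,x}\|e(t,x)\|_2/\delta_t<\infty .
\]

\emph{Step 1: reduction.} Let $w=\D[G'(m)e]$ and $V=\xi+w$. The integral $\int_0^s(s-r)^{-3/4}r^{-1/4}dr$ does not depend on $s$. Hence Proposition~\ref{linear}(i) gives
\begin{equation}\label{wholder}
\|w(t,x)-w(t',x')\|_2\lesssim L\Gamma\delta\,\dd^{1/2},\qquad w(0)=0 .
\end{equation}
The difference $X(t)-V(t)=\D[G'(m)\hat X](t)$ is a function of the observations before time $t$. Consequently, the values $V(t_i,x_i)+\tau\nu_i$ with $t_i\le t$ are known at time $t$, and $e(t,x)$ is the error of the best predictor of $V(t,x)$. We shall construct a predictor whose error in $L^2$ is
\begin{equation}\label{goal}
\lessapprox\delta_t\,(1+L\Gamma h^{1/2}).
\end{equation}
As $Lh^{1/2}\le h^{1/4}$, this implies $\Gamma\lessapprox1$.

For very small $t$, the predictor $0$ satisfies \eqref{goal}. Under (D1), this holds for $t<\Delta\log n$, by \eqref{timeinc} and \eqref{wholder}. Under (D2), it holds for $nt<(\log n)^C$ with any fixed $C$, because then $1\le\delta n^{1/4}\lessapprox\delta_t$ and $\|V(t,x)\|_2\lesssim1+L\Gamma\delta$. We now fix $t$ outside of these ranges, with $C$ large.

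\emph{Step 2: local reconstruction.} Put
\[
\Delta'=\min(t,\Delta\log n),\qquad r_0=\bigl(n\min(t,h^2)\bigr)^{-1/(2\alpha+2)} .
\]
Then $r_0=h$ for $t\ge h^2$, and $r_0=h(h^2/t)^{1/(2\alpha+2)}$ otherwise. We have
\begin{equation}\label{rzero}
\frac{r_0^{-d}}{nt}\le r_0^{2\beta}\lesssim\delta_t^2,\qquad \delta r_0^{1/2}\lesssim h^{1/2}\delta_t .
\end{equation}
To check the middle inequality for $t<h^2$, let $b=\beta/(2\alpha+2)$. If $b\ge1/4$, then $r_0^\beta=(nt)^{-b}\le(nt)^{-1/4}\le\delta t^{-1/4}$. If $b<1/4$, then $r_0^\beta=h^\beta(h^2/t)^b\le\delta t^{-1/4}$.

Divide the torus into equal cubes of side $r\in[r_0\log n,2r_0\log n]$. Let $s_l=t-(l-1)\Delta'$ and $I_l=(s_{l+1},s_l]$ for $1\le l\le t/\Delta'$. The product of $I_l$ with any of the cubes is filled. This is immediate under (D1). Under (D2), it follows from
\[
n\Delta'r^d\ge\min(h^{d-2-\alpha},r_0^{-2\beta})\ge(\log n)^2,
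\]
where we used $\Delta\ge n^{-1/2}$ and $\alpha>d-2$.

Fix an integer $p>\beta$ and a large integer $\Lambda$. Given a point $x'$, translate its cube by the $p^d$ vectors $\Lambda r\iota$, $\iota\in\{0,\dots,p-1\}^d$. Let $\mu_\iota$ be the empirical distribution of the sites observed in the translated cube during $I_l$. There are bounded weights $c_\iota(x')$ such that $\sum_\iota c_\iota(x')\int\pi\,d\mu_\iota=\pi(x')$ for all polynomials $\pi$ of degree less than $p$ in each variable. Indeed, after rescaling by $\Lambda r$ about $x'$, the matrix of this linear system is within $O(1/\Lambda)$ of an invertible tensor Vandermonde matrix.

Let $U_l(x')$ be the combination, with these weights, of the averages of $V(t_i,x_i)+\tau\nu_i$ over the $p^d$ boxes. We write
\[
U_l(x')=V(s_l,x')+b_l(x')+N_l(x'),
\]
where $N_l$ is the contribution of the $\nu_i$. By polynomial reproduction, the error of the combination applied to $\xi(s_l,\cdot)$ has variance of order at most
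\[
\sum_ka_k^{-\alpha-1}\min(1,r|k|)^{2p}\lesssim r^{2\beta}.
\]
Together with \eqref{timeinc}, \eqref{wholder} and \eqref{rzero}, this shows that $\|b_l(x')\|_2$ satisfies the bound \eqref{goal}.

The fields $N_l$ are independent. The noise average in one box has variance $O(1/(n\Delta'r^d))$, and it enters $N_l$ with a bounded weight on a set of volume $O(r^d)$. These sets have bounded overlap. By the Cauchy--Schwarz inequality,
\begin{equation}\label{noise}
\E|K_jN_l(x)|^2\lesssim 2^{jd}/(n\Delta').
\end{equation}

\emph{Step 3: averaging over time.} Put $J=\lfloor\log_2(1/r_0)\rfloor$ and
\[
M_j=\min\bigl(\lfloor t/\Delta'\rfloor,\lceil n^{-1/2}2^{j\alpha}/\Delta'\rceil\bigr),\qquad
\hat V=\sum_{j=0}^J\frac1{M_j}\sum_{l=1}^{M_j}K_jU_l(x).
\]
There are $O(\log n)$ values of $j$, so it suffices to bound the contributions to $\hat V-V(t,x)$ for each $j$ separately. Since $2^j\le1/h$, we have $n^{-1/2}2^{j(d-\alpha)}\le\delta^2$. There are four contributions.
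\begin{itemize}
\item The terms $K_jb_l$ satisfy \eqref{goal}, by Step 2.
\item By \eqref{noise} and \eqref{rzero}, the averaged noise has variance of order at most
\[
\frac{2^{jd}}{nM_j\Delta'}\lesssim n^{-1/2}2^{j(d-\alpha)}+\frac{r_0^{-d}}{nt}\lesssim\delta_t^2 .
\]
\item For $l\le M_j$, we have $t-s_l\le n^{-1/2}2^{j\alpha}\le h^2$. By Proposition~\ref{linear}(iii), the variance of $K_j(\xi(s_l)-\xi(t))(x)$ is $O((t-s_l)2^{j(d-2\alpha)})=O(\delta^2)$. The corresponding term with $w$ is $O(L\Gamma\delta h^{1/2})$ in $L^2$.
\item The remainder $(1-S_J)V(t,x)$ is $O(r_0^\beta+L\Gamma\delta r_0^{1/2})$ in $L^2$.
\end{itemize}
With \eqref{rzero}, this proves \eqref{goal}.

\emph{Step 4: the supremum.} We now know that $L\Gamma\delta\lesssim1$. Between two consecutive observation times, $e$ equals $V$ minus its conditional mean given a fixed set of observations. Hence $\|e(t,x)\|_2\lessapprox\min(1,\delta_t)$, and the increments of $e$ on this interval are $O(\dd^{\,c})$ in $L^2$. The centered Gaussian field $e/\min(1,\delta_t)$ thus has variance $\lessapprox1$ and increments at most $n^C\dd^{\,c}$. By Dudley's entropy bound and the Borell--TIS inequality \citep[Theorems 1.3.3 and 2.1.1]{Ad07}, its supremum is less than $(\log n)^{C_1}$ with probability at least $1-n^{-C_0-2}$.

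This bound is uniform in $y$. By Proposition~\ref{condgauss}, it applies to $\ut-m$ in the linearized model, conditionally on the past data. A union bound over the at most $N+1$ intervals completes the proof.
\end{proof}

\section{Removing the Linearization Error in the Spectral Space}\label{split}

We now compare the linearized model with the true one. Given $\ut$ and $m$, define the \emph{correction} $z$ as the solution of the deterministic equation
\begin{equation}\label{zeq}
z=(1-S)\D R,\qquad R=G(\ut+z)-G(m)-G'(m)(\ut-m).
\end{equation}
It has no Fourier components with $|k|\le1/(2h)$. Put $\vartheta=h$ if $g$ is affine in the state, and $\vartheta=1$ otherwise. Taylor's formula and \eqref{lip} give
\begin{equation}\label{taylor}
|R|_h\le2L\bigl(\|z\|_\infty+\vartheta\|\ut-m\|_\infty^2\bigr).
\end{equation}

\begin{proposition}\label{coupling}
Consider an arbitrary design. Let $\bar e$ and $\bar z$ be positive continuous functions on $[0,1]$ with
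\begin{equation}\label{super}
2L\int_0^tk_h(t-r)\{\bar z(r)+\vartheta\bar e(r)^2\}\,dr\le\bar z(t).
\end{equation}
Let $\mathcal B$ be the event that, in the linearized model, $\|\ut(t)-m(t)\|_\infty\ge\bar e(t)$ for some $t$. Outside of $\mathcal B$, we have $\|z(t)\|_\infty\le\bar z(t)$ for all $t$. Moreover,
\[
\TV\bigl\{(u,y),(\ut+z,\yt)\bigr\}\le\PP(\mathcal B)+C\mathcal V^{1/2},
\]
where
\[
\mathcal V=L^2nh^2\int_0^1(\bar z+\vartheta\bar e^2)^2\,dt+\tau^{-2}\sum_{i=1}^N\bar z(t_i)^2 .
\]
\end{proposition}

For constant $\bar e$ and small $Lh$, we can take $\bar z=CL\vartheta h\bar e^2$, and the bound becomes $\PP(\mathcal B)+CL\vartheta\sqrt n\,h\bar e^2$. So an accurate filter is automatically an exact one, whatever the design. Only its accuracy in the linearized model has to be checked. The two terms in $\mathcal V$ are the costs of hiding the low and the high frequencies, and the cutoff $1/h$ balances them.

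\begin{proof}
Suppose that $(\ut,m,z)$ is any triple that satisfies \eqref{zeq}, with $\|\ut-m\|_\infty<\bar e$ on $[0,t)$. By Proposition~\ref{linear}(ii), \eqref{taylor} and \eqref{super}, the function $\psi=(\|z\|_\infty-\bar z)_+$ satisfies $\psi\le2L\,k_h*\psi$ on $[0,t]$. Hence it vanishes, and
\begin{equation}\label{pathwise}
\|z\|_\infty\le\bar z\ \text{ on }[0,t],\qquad |R|_h\le2L(\bar z+\vartheta\bar e^2)\ \text{ on }[0,t).
\end{equation}
This proves the first claim.

Now let $(u,y)$ follow the true model, and let $m^*$ be the filter mean computed from $y$. Define $z^*$ by the linear Volterra equation
\[
z^*=(1-S)\D R^*,\qquad R^*=G(u)-G(m^*)-G'(m^*)(u-z^*-m^*),
\]
and put $u^*=u-z^*$. The triple $(u^*,m^*,z^*)$ satisfies \eqref{zeq}. From \eqref{mild} and \eqref{obs}, we obtain
\begin{equation}\label{shifted}
\begin{split}
u^*&=e^{tA}u_0+(\xi+S\D R^*)+\D\bigl[G(m^*)+G'(m^*)(u^*-m^*)\bigr],\\
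y_i&=u^*(t_i,x_i)+\tau\bigl\{\nu_i+z^*(t_i,x_i)/\tau\bigr\}.
\end{split}
\end{equation}
These are the equations \eqref{lin}, with shifted inputs.

Let $t^*$ be the first time at which $\|u^*-m^*\|_\infty\ge\bar e$, and $t^*=\infty$ if there is none. If $t^*$ is finite, the inequality holds at $t^*$, by right-continuity. Put
\[
\omega(t)=\mathbf 1_{\{t<t^*\}}Q^{-1/2}S(R_f^*+\nabla\cdot R_g^*)(t),\qquad
\omega_i=\mathbf 1_{\{t_i\le t^*\}}z^*(t_i,x_i)/\tau,
\]
and define $W^*=W+\int_0^\cdot\omega\,dt$ and $\nu_i^*=\nu_i+\omega_i$. The process $\omega$ is adapted and takes values in a finite dimensional space. The vector $\omega_i$ is determined by $\xi(0)$ and the noises strictly before $t_i$. By \eqref{pathwise} and Proposition~\ref{linear}(ii), we have the deterministic bound
\[
\int_0^1\|\omega\|_{L^2}^2\,dt+\sum_i|\omega_i|^2\lesssim\mathcal V .
\]

We apply Girsanov's theorem between the observation times and the formula for a Gaussian shift at these times. This shows that $(\xi(0),W^*,\nu^*)$ has the original law of $(\xi(0),W,\nu)$ under the probability measure $\PP^*$ with density
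\[
\exp\Bigl\{-\int_0^1\langle\omega,dW\rangle-\frac12\int_0^1\|\omega\|_{L^2}^2\,dt-\sum_i\Bigl(\omega_i\cdot\nu_i+\frac12|\omega_i|^2\Bigr)\Bigr\}.
\]
The Kullback--Leibler divergence $\E\log(d\PP/d\PP^*)$ is $O(\mathcal V)$. Let $\xi^*$ be the solution of the linear equation driven by $W^*$ and started at $\xi(0)$. Pinsker's inequality gives, under $\PP$,
\begin{equation}\label{pinsker}
\TV\{(\xi^*,\nu^*),(\xi,\nu)\}\le C\mathcal V^{1/2}.
\end{equation}

The pair $(\ut+z,\yt)$ is a deterministic function $\Psi(\xi,\nu)$ of the inputs, and we regard $\mathcal B$ as a set of inputs. Up to time $t^*$, we have $\xi^*=\xi+S\D R^*$. By \eqref{shifted} and uniqueness, the linearized model with inputs $(\xi^*,\nu^*)$ reproduces $u^*$, $m^*$, $z^*$ and the data $y$ up to and including time $t^*$. Therefore $t^*<\infty$ implies $(\xi^*,\nu^*)\in\mathcal B$. If $(\xi^*,\nu^*)\notin\mathcal B$, then $t^*=\infty$ and $(u,y)=\Psi(\xi^*,\nu^*)$. For every measurable set $F$, it follows from \eqref{pinsker} that
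\[
\PP\{(u,y)\in F\}\ge\PP\{(\xi^*,\nu^*)\in\Psi^{-1}(F)\setminus\mathcal B\}\ge\PP\{\Psi(\xi,\nu)\in F\}-\PP(\mathcal B)-C\mathcal V^{1/2}. \qedhere
\]
\end{proof}

\section{Asymptotically Exact Statistical Inference}\label{inference}

Define the exponent $\kappa$ by $h^\kappa=\vartheta\sqrt n\,h\delta^2$, that is,
\[
\kappa=\begin{cases}\min(2,\alpha+2-d)&\text{if $g$ is affine in the state,}\\ \min(1,\alpha+1-d)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
Assume $\kappa>0$, $L\le n^{c_1}$, and \textup{(D1)} or \textup{(D2)}. Put
\[
\eta=L\,n^{-\kappa/(2\alpha+4)}(\log n)^{C_2}.
\]
Then, for all sufficiently large $n$,
\begin{equation}\label{tvmain}
\TV\bigl\{(u,y),(\ut+z,\yt)\bigr\}\le\eta .
\end{equation}
In particular, the true likelihood $p$ and the likelihood $\tilde p$ of Algorithm 1 satisfy
\[
\int|p(y)-\tilde p(y)|\,dy\le2\eta .
\]
With probability at least $1-1/n$, we have $\|z(t)\|_\infty\le\min\{1,\eta\,(nt)^{-1/2}\}$ for all $t\in(0,1]$.
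\end{theorem}

For fixed $L$, Markov's inequality shows that $\log\tilde p(y)-\log p(y)\to0$ in probability under the true model. At a fixed positive time, the correction $z$ is smaller than the parametric rate $n^{-1/2}$. In the plane, a nonlinear reaction is covered for every $\alpha>0$, which is the whole range in which the field is continuous.

\begin{proof}
We apply Proposition~\ref{coupling} with $\lambda=(\log n)^{C_1}$ and
\[
\bar e(t)=\lambda\delta_t,\qquad \bar z(t)=C_3L\vartheta\lambda^2h\delta^2\,(t+h^2)^{-1/2}.
\]
Splitting the integral at $t/2$ shows that
\[
\int_0^tk_h(t-r)\,r^{-1/2}dr\lesssim\min(1,h/\sqrt t)\lesssim h\,(t+h^2)^{-1/2}.
\]
Hence the term with $\bar e$ in \eqref{super} is at most $\bar z/2$ if $C_3$ is large. The term with $\bar z$ is $O(Lh\bar z)$, which is also at most $\bar z/2$. By Proposition~\ref{accuracy}, we have $\PP(\mathcal B)\le1/n\le h^\kappa$.

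It remains to bound $\mathcal V$. We have $\bar z\le\vartheta\bar e^2$ and $\int_0^1\bar e^4dt\lessapprox\delta^4$. Under both (D1) and (D2), a time interval of length $h^2\log n$ contains $O(Nh^2\log n)$ observations. Therefore $N^{-1}\sum_i(t_i+h^2)^{-1}\lessapprox1$. Both terms of $\mathcal V$ are thus $\lessapprox L^2\vartheta^2nh^2\delta^4=L^2h^{2\kappa}$, which gives \eqref{tvmain}. The statement on the likelihood follows from Proposition~\ref{condgauss}. Finally, $\bar z(t)\lessapprox Lh^\kappa(nt)^{-1/2}$ and $\bar z(t)\lessapprox L\delta^2\le\delta^{3/2}$.
\end{proof}

\subsection{Parameters, Trajectories and Prediction Intervals}

The constants in Theorem~\ref{main} are uniform. Let $\theta$ index any family of models that satisfy its assumptions with common constants, and let $\eta$ now denote the supremum over this family. The parameter may contain the functions $G$ and $u_0$, and thus be infinite dimensional.

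\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main}, the following holds.
\begin{itemize}
\item[(i)] For every $\theta$, the distribution of any statistic under the true model is within $\eta$ of its distribution under $\tilde p_\theta$. In particular, the Le Cam distance between the two experiments is at most $\eta$.
\item[(ii)] Let $\pi$ be any proper prior, possibly depending on $n$. Draw $\theta$ from the distribution proportional to $\tilde p_\theta(y)\pi(d\theta)$, draw $\ut$ from the extended Kalman smoother, and add $z$. The total variation distance between the resulting law and the true posterior of $(\theta,u)$ has expectation at most $2\eta$ under the true joint law of $(\theta,y)$.
\item[(iii)] For given $\theta$, consider the paths on $[0,1]$ of all Fourier coefficients of $u$ with $|k|\le1/(2h)$. Their joint posterior is within $2\eta$, in expected total variation, of the Gaussian law given by the extended Kalman smoother.
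\item[(iv)] For given $\theta$, any $t\ge1/n$, any site $x$ and any component $j$,
\[
\E\sup_{a\in\R}\Bigl|\PP\Bigl(\frac{u_j(t,x)-m_j(t,x)}{P_{jj}(t;x,x)^{1/2}}\le a\Bigm|y_i,\ t_i\le t\Bigr)-\Phi(a)\Bigr|\lesssim\frac{\eta}{\sqrt t},
\]
where $\Phi$ is the standard Gaussian distribution function.
\end{itemize}
\end{corollary}

Part (ii) needs no identifiability or smoothness in $\theta$. It implies that, for a bounded loss, Bayes procedures based on Algorithm 1 attain the true Bayes risk up to $O(\eta)$. Part (iii) is a Bernstein--von Mises theorem in total variation for the entire resolved part of the trajectory. Part (iv) says that the prediction intervals of the filter are calibrated, conditionally on the data.

\begin{proof}
Part (i) is immediate. If two joint laws are within $\eta$ in total variation, the triangle inequality shows that their conditional laws given one coordinate are within $2\eta$ on average. Applying this to \eqref{tvmain}, integrated over $\pi$, gives (ii). It also gives (iii), because $z$ has no components with $|k|\le1/(2h)$.

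For (iv), we first show that $P_{jj}(t;x,x)\gtrsim1/n$. In the frozen model, add to $dW$ the drift $nQ^{-1/2}\mathbf e_j\,dt$ on $[t-1/n,t]$, where $\mathbf e_j$ is the $j$th unit vector, viewed as a constant field. This changes the state by a deterministic field $\phi$. By Proposition~\ref{linear}(i) and $Ln^{-1/2}\to0$, we have $|\phi|\le2$ up to time $t$ and $\phi_j(t,x)\ge1/2$. We also shift $\nu_i$ by $-\phi(t_i,x_i)/\tau$ for $t_i\le t$. The observations up to time $t$ are then unchanged, so the filter error changes by at least $1/2$. The whole shift has squared Cameron--Martin norm $O(n)$. As the filter error is a linear functional of the Gaussian inputs, the Cauchy--Schwarz inequality gives $1/4\lesssim nP_{jj}(t;x,x)$.

In the linearized model, the standardized error of $\ut_j(t,x)$ is exactly standard Gaussian given the data up to time $t$. Adding $z$ changes it by $O(\eta/\sqrt t)$, outside an event of probability $1/n$. Passing to the true model costs a further $O(\eta)$, by \eqref{tvmain}.
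\end{proof}

\subsection{Polynomial Nonlinearities and the Navier--Stokes Equations}\label{poly}

We now replace \eqref{lip} by the assumption that $|G|+|G'|+|G''|$ grows at most polynomially in the state, uniformly in $(t,x)$. Constants may depend on this bound. Algorithm 1 is used without modification. If a solution explodes, we assign it to an additional state, and we put $\tilde p(y)=0$ if the filter explodes.

\begin{corollary}\label{corpoly}
Assume $\kappa>0$, and \textup{(D1)} or \textup{(D2)}. For $1\le M\le n^c$,
\[
\TV\bigl\{(u,y),(\ut+z,\yt)\bigr\}\le2\,\PP\Bigl(\sup_t\|u(t)\|_\infty>M\Bigr)+M^Ch^\kappa(\log n)^C .
\]
In particular, $\int|p-\tilde p|\to0$ for every equation whose solution almost surely does not explode on $[0,1]$.
\end{corollary}

This applies to the two-dimensional Navier--Stokes equations for every $\alpha>1$ and smooth, divergence-free $u_0$. There, the standard $H^1$ estimate for $u-\xi$ \citep[see][Chapter 2]{Ku12} and one application of \eqref{mild} show that the solution is bounded. The convergence is uniform over families in which $\sup_t\|u(t)\|_\infty$ is tight. If this variable has moments of all orders, the rate is $h^{\kappa-o(1)}$.

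\begin{proof}
Put $M'=M+1+(\log n)^{C_1}$. We change $G$ for states of norm larger than $M'$ so that \eqref{lip} holds with $L\lesssim(M')^C$. An affine $g$ is left unchanged. Theorem~\ref{main} applies to the changed equation. Let $p_M$ be the probability in the statement. The true solutions of the two equations agree with probability at least $1-p_M$.

In the changed linearized model, we have $|\ut+z|\le M$ everywhere with probability at least $1-p_M-\eta$. By Proposition~\ref{accuracy} and the bound $|z|\le1$, we then also have $|m|\le M'$, except on an event of probability $2/n$. On the remaining event, the change of $G$ does not affect $m$, $\ut$, $\yt$ or $z$. Adding the three errors gives the bound. For the last claim, let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Dimension Reduction}

Algorithm 1 can be run with finitely many Fourier terms. Assume \eqref{lip} with fixed $L$, and let $u_0$ be H\"older continuous. Replace $\Pi$ by $S_J\Pi$ and $u_0$ by $S_Ju_0$, and call the solution $u^J$. The symbol of $S_J\Pi$ satisfies our assumptions uniformly in $J$. Hence Theorem~\ref{main} applies to the truncated equation, whose filter has dimension $O(2^{Jd})$. Moreover,
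\[
u-u^J=(1-S_J)u+S_J\D[G(u)-G(u^J)].
\]
Since $u$ has a spatial H\"older norm with finite expectation, Gronwall's inequality gives $\E\sup|u-u^J|=O(2^{-cJ})$, with a constant that depends on the equation. Given the two paths, the two data vectors are Gaussian, with total variation distance at most $\sqrt n\sup|u-u^J|$. If $2^J$ is a sufficiently large power of $n$, the truncation therefore adds at most $1/n$ to the error of the likelihood. A filter whose dimension is polynomial in $n$ is thus asymptotically exact. We have not tried to optimize this power.

\section{Rough Innovations in the Plane}\label{rough}

For $d=2$ and nonlinear transport, the results above require $\alpha>1$. We show that this is not an artifact of the proof. Consider the system with two components
\begin{equation}\label{example}
du_1=Au_1\,dt+Q^{1/2}dW_1,\qquad du_2=\{Au_2+\partial_1(u_1^2)\}\,dt+Q^{1/2}dW_2,
\end{equation}
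with $A=\nabla\cdot\nabla-1$, $Q=(-A)^{-\alpha}$ and $u(0)=0$, where $\partial_1$ is the derivative in the first coordinate. Because the system is triangular, neither the solution nor the filter explodes, and Proposition~\ref{condgauss} holds. For $\alpha>1$, Corollary~\ref{corpoly} gives $\TV(y,\yt)\to0$ for all designs that satisfy (D1).

\begin{theorem}\label{fail}
For every $0<\alpha<1$, there are designs and nugget variances that satisfy \textup{(D1)} and for which, in the model \eqref{example}, $\TV(y,\yt)\to1$ as $n\to\infty$.
\end{theorem}

The linearized model omits the square of the most recent innovations. We detect this by a third order statistic, which correlates the increments of $u_2$ with the squared increments of $u_1$.

\begin{proof}
\emph{Step 1: the design.} Here $\delta=h^\alpha$ and $\Delta=h^2$. Let $T=\lceil1/(h^2\log n)\rceil$ and $\ell=T^{-1/2}$, so that $h/\ell\to0$. We observe both components at the times $s_j=j\ell^2$, $j=1,\dots,T$, on a regular $M\times M$ grid, with $\tau^2=TM^2/n$. The number $M$ is a large power of $n$. This design satisfies (D1).

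We drive both models by the same noises. Their first components both equal $\xi_1$. With $e=\xi_1-m_1$, where $m$ is the filter mean in the linearized model, the second components satisfy
\begin{equation}\label{diff}
\ut_2(t)=u_2(t)-\int_0^te^{(t-r)A}\partial_1\bigl(e(r)^2\bigr)\,dr .
\end{equation}
By Proposition~\ref{condgauss}, $e(t,x)$ is conditionally Gaussian with variance at most that of $\xi_1(t,x)$. So it has bounded moments, and by Proposition~\ref{linear}, both $u$ and $\ut$ are H\"older continuous in $L^p$, uniformly in $n$.

Let $Y_j=(Y_j^1,Y_j^2)$ be the trigonometric polynomial with wavenumbers $|k|\le1/h$ whose coefficients are the discrete Fourier coefficients of the data at time $s_j$. It is the sum of the projection of the field on these wavenumbers, a noise field $N_j$, and a quadrature error. The $N_j$ are independent, with Fourier coefficients of variance $1/(n\ell^2)$. The quadrature error is $O(h^{-3}M^{-c})$ in $L^p$. The statistic below is a polynomial in the $Y_j$ whose coefficients are bounded by a fixed power of $n$. We can therefore choose $M$ so that this error changes it by at most $1/n$ in $L^1$, and we omit the error from now on.

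We have $\|\xi_1(s_j,x)-Y_j^1(x)\|_p\lesssim h^\alpha$. In every frozen model, $Y_j^1(x)$ is a predictor of $\xi_1(s_j,x)$ with this error. Hence
\begin{equation}\label{ebound}
\|e(s_j,x)\|_p\lesssim h^\alpha .
\end{equation}

\emph{Step 2: the statistic.} For $1\le j<T$ and $s_j\le t\le s_{j+1}$, put
\[
\gamma_j(t)=\xi_1(t)-e^{(t-s_j)A}\xi_1(s_j),\qquad v_j(t)=e^{(t-s_j)A}Y_j^1,\qquad
D_j\phi=\int_{s_j}^{s_{j+1}}e^{(s_{j+1}-r)A}\partial_1\phi(r)\,dr .
\]
Then $\|\gamma_j(t,x)\|_p\lesssim\ell^\alpha$, and $D_j$ multiplies uniform $L^p$ bounds by $O(\ell)$. Let $Z_j=Y_{j+1}-e^{\ell^2A}Y_j$, and let $\zeta_j$ be the projection of $Z_j^1$ on $|k|\le1/\ell$. With $\langle\cdot,\cdot\rangle$ the inner product on the torus, define
\[
\psi_j=\ell^{1-2\alpha}\partial_1(\zeta_j^2),\qquad \mathcal T=\sum_{j=1}^{T-1}\langle Z_j^2-D_j[v_j^2],\psi_j\rangle .
\]
Here $Z_j^2$ is the second component of $Z_j$. All other exponents $2$ in this proof denote squares, except in $Y_j^2$ and $N_j^2$.

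The field $\zeta_j$ is the projection of $\gamma_j(s_{j+1})+N_{j+1}^1-e^{\ell^2A}N_j^1$. It is a stationary Gaussian field whose Fourier coefficients have variance $O(\ell^2a_k^{-\alpha})$. Therefore $\|\zeta_j(x)\|_p\lesssim\ell^\alpha$, $\|\psi_j(x)\|_p\lesssim1$ and $\E\psi_j(x)=0$. The wavenumbers of $\psi_j$ satisfy $|k|\le2/\ell\le1/h$.

\emph{Step 3: the true model.} We claim that $\mathcal T=c_n+O_P(\ell^\alpha)$ for constants $c_n$. The $j$th summand equals $\langle\Xi_j,\psi_j\rangle+H_j$, where
\[
\Xi_j=\xi_2(s_{j+1})-e^{\ell^2A}\xi_2(s_j)+N_{j+1}^2-e^{\ell^2A}N_j^2,\qquad H_j=\langle D_j[\xi_1^2-v_j^2],\psi_j\rangle .
\]
The $\Xi_j$ are centered, $1$-dependent, and independent of all $\psi_j$. For $|k|\le2/\ell$, the Fourier coefficients of $\partial_1\Xi_j$ are uncorrelated with variance $O(\ell^{2\alpha})$. Integrating by parts, we see that $\langle\Xi_j,\psi_j\rangle$ has variance $O(\ell^{2-4\alpha}\ell^{2\alpha}\ell^{4\alpha})=O(\ell^{2+2\alpha})$. The sum over $j$ thus has mean zero and variance $O(\ell^{2\alpha})$.

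Next, $\|\xi_1(t,x)-v_j(t,x)\|_p\lesssim\ell^\alpha$ implies $\|H_j\|_2\lesssim\ell^{1+\alpha}$. Let $\mathcal G_j$ be generated by $\xi_1$ up to time $s_j$ and by the $N_i^1$ with $i<j$. Up to $\mathcal G_j$-measurable terms, $\xi_1$ and $v_j$ equal $\gamma_j$ and $e^{(t-s_j)A}N_j^1$. The triple $(\gamma_j,N_j^1,N_{j+1}^1)$ is symmetric and independent of $\mathcal G_j$, and $\psi_j$ is an even function of it with mean zero. Expand $\xi_1^2-v_j^2$ in powers of this triple. The terms of degree zero and one do not contribute to $\E(H_j\mid\mathcal G_j)$, and the terms of degree two contribute a constant. Thus $\E(H_j\mid\mathcal G_j)=\E H_j$. As $H_j$ is $\mathcal G_{j+2}$-measurable, the $H_j$ are uncorrelated at lags larger than one. Their sum has variance $O(\ell^{2\alpha})$, which proves the claim.

\emph{Step 4: the linearized model.} The data on the first component are the same in both models. By \eqref{diff}, the statistic computed from $\yt$ is
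\[
\tilde{\mathcal T}=\mathcal T-\sum_j\langle D_j[e^2],\psi_j\rangle .
\]
For $s_j\le t<s_{j+1}$, we have $e(t)=\gamma_j(t)+e^{(t-s_j)A}e(s_j)$. By \eqref{ebound}, replacing $e$ by $\gamma_j$ changes the sum by $O(T\ell\,h^\alpha\ell^\alpha)=o(\ell^{2\alpha-1})$ in $L^1$. The variables $\langle D_j[\gamma_j^2],\psi_j\rangle$ are $1$-dependent and $O(\ell^{1+2\alpha})$ in $L^2$. So their sum has standard deviation $O(\ell^{2\alpha})$.

It remains to compute their mean. The cross-covariance function of $\gamma_j(r)$ and $\zeta_j$ has the Fourier coefficients
\[
c_r(k)=\mathbf 1_{\{|k|\le1/\ell\}}\,a_k^{-\alpha}\,e^{-(s_{j+1}-r)a_k}\,\frac{1-e^{-2(r-s_j)a_k}}{2a_k}\ge0 .
\]
The covariance of the squares of two centered, jointly Gaussian variables is twice their squared covariance. Hence
\[
\E\langle D_j[\gamma_j^2],\psi_j\rangle=2\ell^{1-2\alpha}\int_{s_j}^{s_{j+1}}\sum_kk_1^2\,e^{-(s_{j+1}-r)a_k}\sum_{k'}c_r(k')\,c_r(k-k')\,dr .
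\]
All terms are nonnegative. For $r$ in the second half of the interval and $|k|\le1/\ell$, we have $c_r(k)\gtrsim\ell^{2+2\alpha}$, and the inner sum is $\gtrsim\ell^{-2}\ell^{4+4\alpha}$. The sum of $k_1^2$ over $|k|\le1/\ell$ is of order $\ell^{-4}$. The mean is therefore
\[
\gtrsim\ell^{1-2\alpha}\cdot\ell^2\cdot\ell^{-4}\cdot\ell^{2+4\alpha}=\ell^{1+2\alpha}.
\]
Summing over $j$, and using $\ell^\alpha=o(\ell^{2\alpha-1})$ for $\alpha<1$, we find that $\tilde{\mathcal T}\le c_n-c\,\ell^{2\alpha-1}$ with probability tending to one. By Step 3, the same event has probability tending to zero in the true model.
\end{proof}

\section{Conclusion}

We have shown that Gaussian computations give asymptotically exact inference for a large class of nonlinear SPDEs. When the observations are dense and the innovations are smooth enough, the extended Kalman filter yields the likelihood, the posterior of the parameters and the posterior of the trajectory, each with a vanishing error in total variation. The nonlinearity need not be weak, and the initial state may be unknown. The reason is that the linearization error can be absorbed, partly by the innovations and partly by the nugget effect, at a cost that the data cannot detect. In the plane, the smoothness threshold for nonlinear transport is $\alpha=1$.

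Several questions remain open. We have not treated the critical value $\alpha=d-1$. The counterexample is planar, and it uses a design that is coarse in time and has a growing nugget variance. We expect the same threshold for other designs and dimensions, but we have not proved this. The filter has polynomial dimension, and its covariance matrix is not diagonal in the spectral space. It would be useful to know whether exactness is compatible with the cost of a fast Fourier transform. Finally, our argument uses additive innovations and Gaussian measurement errors. Multiplicative noise and censored data, such as precipitation, will require further ideas.

\end{document}
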